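\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde O}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Simpler Kernel Matrix Eigenvalue Approximation\\ via Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shah, Silwal and Xu (ICML '26) approximate the top eigenvalue of the Gaussian kernel matrix of $n$ points in $\R^d$ to relative error $\eps$, with a witnessing vector, in time $\tO(dn^{1+p}/\eps^{3+p})$. Here $p$ is the exponent of \emph{kernel density estimation} (KDE). We give a proof of about one page that starts from the KDE guarantee and rests on two entrywise comparisons. The first reduces a matrix-vector product to one KDE structure per binary digit of the vector, all with the same parameters. The second compares the noisy power method with the exact one, and shows that the iterate whose norm grows the most is a witness. The proof uses no geometry of the kernel. It therefore also lowers the exponent of $1/\eps$ from $\approx4.2$ to $\approx3.1$ for the exponential kernel, and from $4$ to $3$ for the rational quadratic kernel.
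\end{abstract}

\section{Introduction}

A kernel $k$ and points $x_1,\dots,x_n\in\R^d$ define the kernel matrix $K_{ij}=k(x_i,x_j)$, the central object of kernel PCA and related methods. Forming $K$ directly costs $\Theta(n^2d)$ time, and under SETH several basic kernel problems need almost quadratic time at high accuracy \cite{BIS17}.

Moderate accuracy is cheaper, thanks to data structures for kernel density estimation \cite{CS17,BCIS18,BIW19,CKNS20}. For the Gaussian kernel $e^{-\norm{x-x'}^2}$, such a structure estimates $\frac1n\sum_jk(x,x_j)$ at a query point $x$, with relative error $\eps$ and additive error $\mu$, in time $\tO(d/(\eps^2\mu^{p_g}))$, where $p_g=0.173+o(1)$ \cite{CKNS20}.

Backurs, Indyk, Musco and Wagner \cite{BIMW21} used KDE to approximate the top eigenvalue $\lambda_1$ of $K$ to relative error $\eps$ in subquadratic time. Shah, Silwal and Xu \cite{SSX25} then lowered the exponent of $1/\eps$ from $7+4p_g$ to $3+p_g$, and they identify this eigenvalue theorem as their main technical result. Our goal is a simpler proof of it, including the matrix-vector product on which its running time depends. The only result we import is the KDE data structure itself.

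\section{Results and Comparison to Prior Best}

We reprove both parts of the theorem: the reduction from the top eigenvalue to approximate matrix-vector products, and the reduction from those products to KDE. Table~\ref{tab:results} lists the resulting bounds. We state the Gaussian case here and the general case in Section~\ref{sec:general}. The kernel sum algorithm and the lower bounds of \cite{SSX25} are separate results, which we do not treat.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|l}
\textbf{Problem} & \textbf{Kernels} & \textbf{This Paper} & \textbf{Prior Work}\\ \hline
Matrix-vector product & Gaussian, Laplacian & $2+p$ & $2+p$ \cite{SSX25}\\
 & Exponential, rational quadratic & $2+p$ & $3+2p$ \cite{BIMW21}\\ \hline
Top eigenvalue & Gaussian, Laplacian & $3+p$ & $3+p$ \cite{SSX25}\\
 & Exponential, rational quadratic & $3+p$ & $4+2p$ \cite{SSX25}
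\end{tabular}
\caption{The exponent $c$ in the running time $\tO(dn^{1+p}/\eps^c)$, where $p$ is the KDE exponent of the kernel.}
\label{tab:results}
\end{table}

\subsection{Approximate Matrix-Vector Products}

All three papers access $K$ through the following primitive.

\begin{definition}[$\delta$-non-negative MVP, \cite{BIMW21}]\label{def:mvp}
On input $y\ge0$, output a vector $w\ge Ky$ with $\norm{w-Ky}\le\delta\norm{Ky}$. Inequalities between vectors are entrywise.
\end{definition}

\begin{theorem}[Special case of Theorem~\ref{thm:mvp}]\label{thm:mvpg}
For the Gaussian kernel, a $\delta$-non-negative MVP can be computed with high probability in time $\tO(dn^{1+p_g}/\delta^{2+p_g})$.
\end{theorem}

This is the bound of \cite{SSX25}. Their algorithm is limited to the Gaussian and Laplacian kernels, while ours works with any KDE structure.

\subsection{Approximating the Top Eigenvalue}

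\begin{theorem}[Special case of Corollary~\ref{cor:main}]\label{thm:eigg}
For the Gaussian kernel and $\eps\in(0,1)$, one can compute in time $\tO(dn^{1+p_g}/\eps^{3+p_g})$ a number $\lambda$ and a non-negative unit vector $u$ such that, with high probability,
\begin{equation}\label{eq:goal}
(1-\eps/8)\lambda_1\le\lambda\le(1+\eps/8)\lambda_1
\qquad\text{and}\qquad
(1-\eps/2)\lambda_1\le u^\top Ku\le\lambda_1 .
\end{equation}
\end{theorem}

The statement in \cite{SSX25} has the same running time and upper bounds. Its lower bounds are slightly weaker: $(1-\eps/2)\lambda_1$ for $\lambda$, and $(1-5\eps/8)\lambda_1$ for $u^\top Ku$. Both algorithms are noisy power methods \cite{HP14}, and they differ in which iterate they return. Remark~\ref{rem:rule} derives the guarantee for their choice from ours.

\section{Preliminaries}

Throughout, $n\ge2$, and $k:\R^d\times\R^d\to[0,1]$ is a positive semidefinite kernel with $k(x,x)=1$. We write $\norm\cdot$ for the Euclidean norm, $y(i)$ for a coordinate of $y$, and $|y|$ for the entrywise absolute value. The all-ones vector is $\one$, the indicator vector of $S\subseteq[n]$ is $\one_S$, and $J=\one\one^\top$. Running times count arithmetic operations, and $\tO$ hides factors polylogarithmic in the number of points and the inverse error parameters.

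We use two elementary facts without comment. A matrix with non-negative entries preserves entrywise inequalities, and $0\le y\le y'$ implies $\norm y\le\norm{y'}$.

\paragraph{Organization.}
Section~\ref{sec:overview} explains the ideas and their sources, and Section~\ref{sec:open} lists open questions. Section~\ref{sec:general} states the general theorems. Their complete proofs are in Sections~\ref{sec:mvp} and~\ref{sec:eig}.

\section{Technical Overview}\label{sec:overview}

\subsection{Intuition for Theorem~\ref{thm:mvpg} (Algorithm~\ref{alg:mvp})}

KDE multiplies $K$ by indicator vectors, so the difficulty is to handle weights. Earlier algorithms \emph{partition} the coordinates of $y$ by magnitude. In \cite{CS17} the weights are then handled inside the hashing estimator. In \cite{BIMW21} the buckets are so narrow that the weights in each are nearly equal, which takes $\tO(1/\delta)$ buckets. In \cite{SSX25} the buckets are dyadic, and the remaining variation is absorbed into an extra coordinate of the data points (a related lifting appears in \cite{ZHDK23}). Each bucket there has its own additive error. The error analysis treats large and small coordinates separately, and the running time is summed as a geometric series.

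We let the sets \emph{overlap}. A vector with $B$ binary digits per coordinate is exactly a positive combination of $B$ indicator vectors, one for each digit, so no weights remain to be handled. Moreover, the KDE guarantee says that the answer for $\one_S$ lies between $K\one_S$ and $M\one_S$, for one matrix $M$ that does not depend on $S$. Both bounds are linear, so they pass to positive combinations. This removes the lifting, the varying parameters and the case analysis. Processing weights one bit at a time is an old device, familiar from scaling algorithms \cite{Gab85}.

\subsection{Intuition for Theorem~\ref{thm:eigg} (Algorithm~\ref{alg:eig})}

The observation that overestimates cannot suppress the top eigenvector is due to \cite{BIMW21}. The analysis in \cite{SSX25} follows the overlap of the normalized iterates with a Perron vector, and shows that it would exceed $1$ if every Rayleigh quotient were small. A second argument shows that a good iterate can be recognized from noisy Rayleigh quotients.

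We keep the one-sided error, and we keep the inequality $\norm{Ku}^2\le\lambda_1u^\top Ku$ used in \cite{SSX25}. However, we do not normalize. After $q$ steps from $\one$, the noisy iterate dominates $K^q\one$ entrywise. The latter has norm at least $\lambda_1^q$, by a classical comparison for non-negative matrices (see \cite[Chapter~8]{HJ13}). Hence some step multiplies the norm by nearly $\lambda_1$. The algorithm sees these growth factors \emph{exactly}, so it can return the largest, and there is no selection error to analyze. The Perron--Frobenius theorem is not needed, and all four bounds in \eqref{eq:goal} come from one chain of inequalities.

\section{Open Questions}\label{sec:open}

Our proof leaves open the following question from \cite{SSX25}.

\begin{question}
Can adaptively chosen non-negative MVPs of precision $\Theta(\eps)$ approximate $\lambda_1$ with substantially fewer than $1/\eps$ queries?
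\end{question}

A second question comes from the fact that every product rebuilds its KDE structures.

\begin{question}
Can this work be shared between iterations, so that the total time is $\tO(dn^{1+p}/\eps^{2+p})$?
\end{question}

\section{Statements for General Kernels}\label{sec:general}

\begin{definition}[Fast KDE]\label{def:kde}
The kernel $k$ has \emph{KDE exponent} $p\ge0$ if the following holds. Given points $a_1,\dots,a_m\in\R^d$ and $\eta,\mu\in(0,1)$, one can build in time $\tO(dm/(\eta^2\mu^p))$ a structure $\mathcal D$ with query time $\tO(d/(\eta^2\mu^p))$. For each fixed query $x$, with probability at least $2/3$,
\begin{equation}\label{eq:kde}
f(x)\le\mathcal D(x)\le(1+\eta)f(x)+\mu,
\qquad\text{where } f(x)=\frac1m\sum_{j=1}^mk(x,a_j).
\end{equation}
\end{definition}

This is implied by the KDE hypothesis of \cite{SSX25}. As there, we use the published exponents in Table~\ref{tab:kde}. These structures are usually described as either estimating $f(x)$ within a factor $1\pm\eta/3$ or reporting that $f(x)<\mu$. To obtain \eqref{eq:kde}, divide by $1-\eta/3$ in the first case and answer $\mu$ in the second.

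\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
Kernel & $k(x,x')$ & $p$ & Reference\\ \hline
Gaussian & $e^{-\norm{x-x'}^2}$ & $0.173+o(1)$ & \cite{CKNS20}\\
Exponential & $e^{-\norm{x-x'}}$ & $0.1+o(1)$ & \cite{CKNS20}\\
Laplacian & $e^{-\norm{x-x'}_1}$ & $0.5$ & \cite{BIW19}\\
Rational quadratic & $(1+\norm{x-x'}^2)^{-\beta}$, constant $\beta>0$ & $0$ & \cite{BCIS18}
\end{tabular}
\caption{Known KDE exponents.}
\label{tab:kde}
\end{table}

\begin{theorem}\label{thm:mvp}
Let $k$ have KDE exponent $p$, and let $\delta\in(0,1)$ and $\gamma\in(0,1/2)$. Algorithm~\ref{alg:mvp} computes a $\delta$-non-negative MVP with probability at least $1-\gamma$, in time $\tO(dn^{1+p}\delta^{-2-p}\log(1/\gamma))$.
\end{theorem}

\begin{theorem}\label{thm:eig}
Let $\eps\in(0,1)$, and suppose a $\delta$-non-negative MVP for $K$ takes time $T(n,\delta)$. Algorithm~\ref{alg:eig} returns a number $\lambda$ and a non-negative unit vector $u$ satisfying \eqref{eq:goal}, in time $O(T(n,\eps/8)\log(n)/\eps)$.
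\end{theorem}

\begin{corollary}\label{cor:main}
If $k$ has KDE exponent $p$, then $\lambda$ and $u$ satisfying \eqref{eq:goal} can be computed with probability $1-1/\mathrm{poly}(n)$ in time $\tO(dn^{1+p}/\eps^{3+p})$.
\end{corollary}

\begin{proof}
Answer each of the $O(\log(n)/\eps)$ calls of Algorithm~\ref{alg:eig} by Algorithm~\ref{alg:mvp}, with fresh randomness and $\gamma=\eps/\mathrm{poly}(n)$. Take a union bound over the calls.
\end{proof}

\section{Kernel Matrix-Vector Multiplication by Binary Expansion}\label{sec:mvp}

By scaling, we may assume $\norm y=1$, so that $y\in[0,1]^n$.

\begin{algorithm}[H]
\caption{Non-negative matrix-vector product}\label{alg:mvp}
\begin{algorithmic}[1]
\Procedure{MVP}{$y,\delta$}
\State $\eta\gets\delta/3$ and $B\gets\lceil\log_2(2n^{3/2}/\eta)\rceil$
\State Round each coordinate of $y$ up to a multiple of $2^{-B}$, giving $\hat y\in[0,1]^n$
\State Write $\hat y=\sum_{b=0}^B2^{-b}\one_{S_b}$ \Comment{$S_b$: the coordinates whose $b$th binary digit is $1$}
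\For{$b=0,\dots,B$} \Comment{set $w_b=0$ if $S_b$ is empty}
\State Build a KDE structure $\mathcal D_b$ on $(x_j)_{j\in S_b}$ with parameters $\eta$ and $\mu=\eta/n$
\State $w_b(i)\gets|S_b|\cdot\mathcal D_b(x_i)$ for all $i\in[n]$
\EndFor
\State \Return $w=\sum_{b=0}^B2^{-b}w_b$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:mvp}]
Take each $\mathcal D_b$ to be the median of $O(\log(nB/\gamma))$ independent copies. Then all queries satisfy \eqref{eq:kde} with probability at least $1-\gamma$. There are $B+1$ structures, each built on at most $n$ points and queried $n$ times with $\mu=\eta/n$. This gives the running time.

Let $M=(1+\eta)K+\frac\eta nJ$. Multiplied by $|S_b|$, the guarantee \eqref{eq:kde} reads $K\one_{S_b}\le w_b\le M\one_{S_b}$. Summing with weights $2^{-b}$ gives
\[
Ky\le K\hat y\le w\le M\hat y .
\]
We have $Jy\le\sqrt n\,\one$. The entries of $M$ are at most $2$, so $M(\hat y-y)\le2n2^{-B}\one\le\frac{\eta}{\sqrt n}\one$. Therefore
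\[
0\;\le\;w-Ky\;\le\;\eta Ky+\frac\eta nJy+M(\hat y-y)\;\le\;\eta Ky+\frac{2\eta}{\sqrt n}\one .
\]
Since $K$ has unit diagonal, $Ky\ge y$, and so $\norm{Ky}\ge1$. Hence $\norm{w-Ky}\le\eta\norm{Ky}+2\eta\le\delta\norm{Ky}$.
\end{proof}

\section{The Top Eigenvalue from the Largest Growth Factor}\label{sec:eig}

\begin{algorithm}[H]
\caption{Top eigenvalue and witness}\label{alg:eig}
\begin{algorithmic}[1]
\State $\delta\gets\eps/8$, \ $q\gets\lceil\ln(n)/(2\delta)\rceil$, \ $z_0\gets\one$
\For{$t=0,\dots,q-1$}
\State $z_{t+1}\gets$ a $\delta$-non-negative MVP on input $z_t$
\EndFor
\State Choose $s\in\{0,\dots,q-1\}$ maximizing $\norm{z_{s+1}}/\norm{z_s}$
\State \Return $\lambda=\norm{z_{s+1}}/\norm{z_s}$ and $u=z_s/\norm{z_s}$
\end{algorithmic}
\end{algorithm}

Definition~\ref{def:mvp} is invariant under scaling, so an implementation may store only the normalized iterates and the growth factors.

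\begin{proof}[Proof of Theorem~\ref{thm:eig}]
Let $v$ be any unit eigenvector for $\lambda_1$. Since $z_{t+1}\ge Kz_t$ and $\one\ge|v|$, for every $t$ we have
\[
z_t\ge K^t\one\ge|K^tv|=\lambda_1^t|v| .
\]
In particular the iterates are non-negative and nonzero. Each step multiplies the norm by at most $\lambda$, so
\begin{equation}\label{eq:growth}
\lambda_1^q\le\norm{z_q}\le\lambda^q\sqrt n .
\end{equation}
Consequently
\[
e^{-\delta}\lambda_1\;\le\;\lambda\;\le\;(1+\delta)\norm{Ku}\;\le\;(1+\delta)\sqrt{\lambda_1\,u^\top Ku}\;\le\;(1+\delta)\lambda_1 .
\]
The first inequality is \eqref{eq:growth} with our choice of $q$. The second is the MVP guarantee at step $s$. The third holds because $K$ is positive semidefinite, so that $\lambda_1K-K^2$ is too. The fourth is $u^\top Ku\le\lambda_1$.

The chain gives $(1-\delta)\lambda_1\le\lambda\le(1+\delta)\lambda_1$ and $u^\top Ku\ge e^{-2\delta}(1+\delta)^{-2}\lambda_1\ge e^{-4\delta}\lambda_1\ge(1-4\delta)\lambda_1$, which proves \eqref{eq:goal}. The cost is dominated by the $q$ products.
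\end{proof}

This completes the proof of the main theorem.

\subsection{Other Ways to Choose the Output}

Nothing above depends on this subsection.

\begin{remark}[The rule of \cite{SSX25}]\label{rem:rule}
Their algorithm runs the same iteration, up to scaling, for at least $q$ steps. It returns the largest of the numbers $\rho_t=\ip{z_t}{z_{t+1}}/\norm{z_t}^2$, say $\rho_r$, together with $z_r/\norm{z_r}$. Let $R_t$ be the Rayleigh quotient of $z_t$. Definition~\ref{def:mvp} gives $R_t\le\rho_t\le R_t+\delta\lambda_1$, so
\[
(1-\eps/2)\lambda_1\le R_s\le\rho_r\le R_r+(\eps/8)\lambda_1\le(1+\eps/8)\lambda_1 .
\]
This is exactly the guarantee stated for that algorithm, including $R_r\ge(1-5\eps/8)\lambda_1$.
\end{remark}

Inequality \eqref{eq:growth} does not use positive semidefiniteness. A different witness avoids that assumption altogether.

\begin{proposition}\label{prop:sym}
Let $K\ne0$ be any symmetric matrix with non-negative entries. Run Algorithm~\ref{alg:eig} with any $\delta\in(0,1)$ and $q\ge1$. Put $a=z_s/\norm{z_s}$, $b=z_{s+1}/\norm{z_{s+1}}$ and $\bar u(i)=\sqrt{(a(i)^2+b(i)^2)/2}$. Then $\bar u$ is a unit vector, and
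\[
\bar u^\top K\bar u\ge\frac{n^{-1/(2q)}}{1+\delta}\,\lambda_1 .
\]
\end{proposition}

\begin{proof}
Clearly $\norm{\bar u}=1$. By Cauchy--Schwarz, $\bar u(i)\bar u(j)\ge\frac12(a(i)b(j)+b(i)a(j))$, so $\bar u^\top K\bar u\ge b^\top Ka$. Write $\lambda b=g+h$, where $g=Ka$ and $\norm h\le\delta\norm g$. Then
\[
(1+\delta)\lambda\,b^\top Ka-\lambda^2=\ip{g+h}{\delta g-h}=\delta\norm g^2-(1-\delta)\ip gh-\norm h^2\ge0 .
\]
Thus $b^\top Ka\ge\lambda/(1+\delta)$, and \eqref{eq:growth} finishes the proof.
\end{proof}

For $\eps\le1/2$, every precision $\delta<\eps/(1-\eps)$ therefore yields a $(1-\eps)$-approximate witness after enough iterations. This threshold is sharp for the power iteration on non-negative matrices: \cite{SSX25} show that for $\delta>\eps/(1-\eps)$ it can stall at an inadequate starting vector.

\end{document}
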